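\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\R^{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Higher order $p$-Laplace equations with measure data]
{Decay and propagation estimates for higher order $p$-Laplace equations\\
with measure initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

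\begin{abstract}
  We study degenerate parabolic equations and systems of $p$-Laplace
  type and of order $2m$ in $\RN$, such as the $p$-biharmonic flow. For
  $N\le 2m$ and every $p>2$ we solve the Cauchy problem for any finite
  measure. We prove a uniform $L^{1}$ bound, an $L^{1}$--$L^{\infty}$
  estimate and a bound for the support, with the optimal Barenblatt
  exponents and with no assumption on the sign of the solution. For
  constant coefficients we construct compactly supported self-similar
  source-type solutions. In the class of systems with measurable
  coefficients, the restriction $N\le 2m$ cannot be relaxed.

  No maximum principle is available here. We pair the solution with its
  own flux integrated in time, and control the result by a one-sided
  Hardy inequality with a small constant.

  The method also gives decay for $L^{q}$ data in every dimension, and
  the optimal energy decay for the planar $p$-Stokes system.
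\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper deals with the Cauchy problem
\begin{alignat}{2}
  \label{eq:pde}
  u_{t}+\B^{*}\big(\abs{\B u}^{p-2}\B u\big)&=0\,,
  &\qquad& x\in\RN\,,\ t>0\,,
  \\
  \label{eq:init}
  u(\cdot,0)&=\mu\,, && \text{in $\RN$.}
\end{alignat}
Here $p>2$, $u$ takes values in $\R^{K}$, and
\begin{equation*}
  \B u=a(x)D^{m}u\,,
\end{equation*}
where $D^{m}u\in\R^{KN^{m}}$ is the tensor of the space derivatives of
order $m\ge1$, and $a$ is a measurable field of linear maps into a
Euclidean space. The formal adjoint of $\B$ is denoted by $\B^{*}$. We
assume that for some $\Lambda\ge 1$
\begin{equation}
  \label{eq:ell}
  \abs{a(x)}\le\Lambda\,,
  \qquad
  \norm{D^{m}\varphi}_{p}\le\Lambda\norm{\B\varphi}_{p}
  \quad\text{for all $\varphi\in C_{0}^{\infty}(\RN;\R^{K})$.}
\end{equation}
The model case is the $p$-biharmonic flow
\begin{equation}
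  \label{eq:model}
  u_{t}+\Delta\big(\abs{\Delta u}^{p-2}\Delta u\big)=0\,.
\end{equation}

For the scalar second order $p$-Laplacian the picture is classical, see
\cite{DH}. The $L^{1}$ norm of a solution does not grow, its supremum
decays like $t^{-N/\lambda}$, and its support spreads like
$t^{1/\lambda}$, where
\begin{equation}
  \label{eq:lambda}
  \lambda=N(p-2)+mp
\end{equation}
and $m=1$. These rates are attained by the Barenblatt solution. Scaling
predicts the same formulae for every $m$. However, for $m\ge2$ solutions
change sign, comparison and truncation are not available, and
conservation of mass gives no control of the $L^{1}$ norm. As far as we
know, the validity of these rates has been open since the qualitative
theory of \eqref{eq:pde} was developed by Bernis \cite{Bernis}, even for
\eqref{eq:model} on the line.

We prove that they hold for all $p>2$ when $N\le2m$; for
\eqref{eq:model} this means $N\le 4$. We also show that $N\le 2m$ is the
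exact range of dimensions in which the sup bound holds for all $p>2$ and
all systems \eqref{eq:pde}.

Let us fix the notation. We write $\norm{\cdot}_{q}$ and
$\norm{\cdot}_{q,G}$ for the norms of $L^{q}(\RN)$ and $L^{q}(G)$, $q'$
for the exponent conjugate to $q$, and $B_{r}=B_{r}(0)$. The total
variation of an $\R^{K}$-valued measure $\mu$ is
$\norm{\mu}=\abs{\mu}(\RN)$. We set
\begin{equation*}
  j(\xi)=\abs{\xi}^{p-2}\xi\,,
  \qquad
  V=L^{2}(\RN)\cap W^{m,p}(\RN)\,.
\end{equation*}
The letters $\gamma$, $\gamma_{0}$ stand for positive constants which may
change from line to line and, unless otherwise indicated, depend only on
$N$, $m$, $K$, $p$, $\Lambda$.

\begin{definition}
  \label{d:sol}
  An \emph{energy solution} with datum $u_{0}\in L^{2}(\RN)$ is a
  function $u\in C([0,\infty);L^{2})$, locally Lipschitz from
  $(0,\infty)$ into $L^{2}$, such that $u(0)=u_{0}$, $u(t)\in V$ for
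  $t>0$, and for a.e.\ $t>0$
  \begin{equation}
    \label{eq:weak}
    \int u_{t}\cdot\varphi\di x+\int j(\B u)\cdot\B\varphi\di x=0
    \qquad\text{for all $\varphi\in V$.}
  \end{equation}
  If $\mu$ is a finite measure, a \emph{solution} of
  \eqref{eq:pde}--\eqref{eq:init} is a function $u$ such that
  $u(s+\cdot)$ is an energy solution for each $s>0$, and $u(t)\to\mu$ in
  the sense of distributions as $t\to0$.
\end{definition}

Energy solutions exist and are unique, see Subsection~\ref{s:energy}. Our
assumption on the dimension is
\begin{equation}
  \label{eq:H}
  N(2+p\,c_{p}^{2})<2mp\,,
  \qquad\text{where}\quad
  c_{p}=\max_{s\ge0}\frac{\abs{s^{p-1}-s}}{1+s^{p}}\,.
\end{equation}

\begin{remark}
  \label{r:H}
  Condition \eqref{eq:H} implies $N<mp$, and \emph{it holds for all $p>2$
  if $N\le2m$}. Indeed, the substitution $s=e^{2r}$ and the convexity of
  $\sinh$ on $(0,\infty)$ give
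  \begin{equation*}
    0<c_{p}=\max_{r\ge0}\frac{\sinh((p-2)r)}{\cosh(pr)}\le\frac{p-2}{p}\,,
  \end{equation*}
  so that $2+p\,c_{p}^{2}<p$.
\end{remark}

We begin with a local estimate, in which the radius of the balls is
allowed to vary from point to point.

\begin{proposition}
  \label{p:local}
  Assume \eqref{eq:H}. There is $\delta=\delta(N,m,K,p,\Lambda)>0$ with
  the following property. Let $u$ be an energy solution and $t>0$. Let
  $\varrho:\RN\to\R$ be Lipschitz with constant $1/4$, with
  $\inf\varrho>0$, and set $h(x)=(\varrho(x)^{mp}/t)^{1/(p-2)}$. If
  \begin{equation}
    \label{eq:local_hyp}
    \int_{B_{\varrho(x)}(x)}\abs{u_{0}}\di y\le\delta\,\varrho(x)^{N}h(x)
    \qquad\text{for all $x\in\RN$,}
  \end{equation}
  then
  \begin{equation}
    \label{eq:local}
    \int_{B_{\varrho(x)/2}(x)}\abs{u(y,t)}^{2}\di y
    \le\varrho(x)^{N}h(x)^{2}
    \qquad\text{for all $x\in\RN$.}
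  \end{equation}
\end{proposition}

A suitable choice of $\varrho$ leads to our main result.

\begin{theorem}
  \label{t:main}
  Assume \eqref{eq:H}. Let $\mu\ne0$ be a finite measure and
  $R(t)=(t\norm{\mu}^{p-2})^{1/\lambda}$. Then
  \eqref{eq:pde}--\eqref{eq:init} has a solution such that for all $t>0$
  and all Borel sets $G\subset\RN$
  \begin{align}
    \label{eq:main_l1}
    \int_{G}\abs{u(x,t)}\di x
    &\le\gamma\,\abs{\mu}\big(\{x\mid\dist(x,G)\le\gamma R(t)\}\big)\,,
    \\
    \label{eq:main_sup}
    \norm{u(t)}_{\infty}
    &\le\gamma\norm{\mu}R(t)^{-N}
    =\gamma\norm{\mu}^{\frac{mp}{\lambda}}t^{-\frac{N}{\lambda}}\,,
    \\
    \label{eq:main_grad}
    \norm{D^{m}u(t)}_{p}&\le\gamma\norm{\mu}R(t)^{-N-m+\frac Np}\,,
    \\
    \label{eq:main_mass}
    \int u(x,t)\di x&=\mu(\RN)\,.
  \end{align}
  In particular
  \begin{equation}
    \label{eq:main_supp}
    \norm{u(t)}_{1}\le\gamma\norm{\mu}\,,
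    \qquad
    \supp u(t)\subset\supp\mu+\overline{B}_{\gamma R(t)}\,.
  \end{equation}
  If $\mu\in L^{1}\cap L^{2}$, then $u$ is the energy solution.
\end{theorem}

The next statement shows that these rates are optimal. It also shows that
for large times only the mass of the datum counts, rather than its total
variation. We write $\rho(t)=\sup\{\abs{x}\mid x\in\supp u(t)\}$.

\begin{theorem}
  \label{t:large}
  In Theorem~\ref{t:main} let $\mu$ have compact support, and let
  $M=\mu(\RN)$. Then
  \begin{equation}
    \label{eq:large_l1}
    \limsup_{t\to\infty}\norm{u(t)}_{1}\le\gamma\abs{M}\,.
  \end{equation}
  If $M\neq0$, then for all sufficiently large $t$
  \begin{equation}
    \label{eq:large}
    \gamma_{0}
    \le\frac{\norm{u(t)}_{\infty}}{\abs{M}^{mp/\lambda}\,t^{-N/\lambda}}
    \le\gamma\,,
    \qquad
    \gamma_{0}\le\frac{\rho(t)}{(t\abs{M}^{p-2})^{1/\lambda}}\le\gamma\,.
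  \end{equation}
\end{theorem}

Bounds of this kind allow us to find a counterpart of the Barenblatt
solution without any analysis of ordinary differential equations.

\begin{theorem}
  \label{t:source}
  Assume \eqref{eq:H} and let $a$ be constant. For every
  $M\in\R^{K}\setminus\{0\}$ there is a compactly supported
  $F\in W^{m,p}(\RN)$ such that $t^{-N/\lambda}F(xt^{-1/\lambda})$ solves
  \eqref{eq:pde}--\eqref{eq:init} with $\mu=M\delta_{0}$.
\end{theorem}

Some restriction on the dimension is necessary.

\begin{theorem}
  \label{t:counter}
  Let $N>mp$. There exist $K\ge1$, a bounded measurable field $a$ of
  symmetric, uniformly positive definite matrices, and a compactly
  supported $u_{0}\in L^{2}(\RN)$, such that the energy solution
  satisfies $\norm{u(t)}_{\infty}=\infty$ for all $t>0$.

  Hence \eqref{eq:main_sup} holds for all $p>2$ and all systems
  \eqref{eq:pde} satisfying \eqref{eq:ell} if and only if $N\le2m$.
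\end{theorem}

Our last result holds in every dimension. It also applies to the
$p$-Stokes system
\begin{equation}
  \label{eq:stokes}
  u_{t}-\Div\big(\abs{\mathcal{E}u}^{p-2}\mathcal{E}u\big)+\nabla\pi=0\,,
  \qquad \Div u=0\,,
\end{equation}
where $\mathcal{E}u$ is the symmetric gradient. In this case $m=1$,
$K=N$, $\B=\mathcal{E}$, and in Definition~\ref{d:sol} the spaces $L^{2}$
and $V$ are replaced by their subspaces of divergence free fields. We
denote by $\mathbb{P}$ the orthogonal projection of $L^{2}$ onto such
fields, and set
\begin{equation*}
  \alpha_{q}=\frac{N(2-q)}{N(p-2)+mpq}\,,
  \qquad
  q_{*}=\frac{2Np\,(1+c_{p}^{2})}{2mp+2N(p-1)+Np\,c_{p}^{2}}\,.
\end{equation*}
One always has $q_{*}<2$, and $q_{*}<1$ is equivalent to \eqref{eq:H}.

\begin{theorem}
  \label{t:lq}
  Let $1\le q<2$, $q>q_{*}$, $g\in L^{q}\cap L^{2}$. Let $u$ be the
  energy solution of \eqref{eq:pde} with datum $g$, or that of
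  \eqref{eq:stokes} with datum $\mathbb{P}g$. Then
  \begin{equation}
    \label{eq:lq}
    \norm{u(t)}_{2}^{2}
    \le\gamma(q)\norm{g}_{q}^{2-(p-2)\alpha_{q}}\,t^{-\alpha_{q}}\,,
    \qquad t>0\,.
  \end{equation}
  For \eqref{eq:stokes} with $N=2$ one may take $q=1$ for every $p>2$. If
  in this case $\int g\di x\ne0$, then
  $t^{2/(3p-4)}\norm{u(t)}_{2}^{2}$ stays between two positive constants
  as $t\to\infty$.
\end{theorem}

\begin{remark}
  \label{r:open}
  We do not prove uniqueness for data outside $L^{2}$, nor uniqueness of
  the profile $F$, nor convergence to it. We also leave undecided the
  triples $(N,m,p)$ with $2m<N\le mp$ which violate \eqref{eq:H}.
  Theorem~\ref{t:counter} concerns the whole class of systems, and
  \eqref{eq:main_sup} may still be true for \eqref{eq:model} in all
  dimensions.
\end{remark}

We now compare our results with earlier work. Finite speed of propagation
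for higher order degenerate equations was obtained by energy methods in
\cite{Bernis}; see \cite{AT01} for general nonlinearities and further
references. By scaling, a bound for the growth of the support in terms of
$\norm{u_{0}}_{2}$ alone must carry the power $t^{2/(N(p-2)+2mp)}$, which
is larger than $t^{1/\lambda}$ for large $t$. Sharp rates are proved in
\cite{AT01} for the thin film equation, whose solutions are nonnegative
and therefore have constant $L^{1}$ norm. The oscillations of solutions of
\eqref{eq:model} near their interfaces are discussed in
\cite{Galaktionov}.

Similarity solutions of the porous medium type equation
$w_{t}+\Delta^{2}j(w)=0$ on the line were constructed in \cite{BM}. This
equation is solved by $w=\Delta u$ if $u$ solves \eqref{eq:model}, but the
two source problems are different: a Dirac mass for $w$ corresponds to the
continuous datum $\abs{x}/2$ for $u$, while our data correspond to
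$w(0)=\Delta\mu$. For generalized Newtonian fluids, results such as those
of \cite{Ko} give the decay rate of the heat equation, which by
Theorem~\ref{t:lq} is not the rate for \eqref{eq:stokes}.

The threshold $N=2m$ is familiar from the linear theory with measurable
coefficients. There, heat kernel bounds hold for $N<2m$ \cite{Davies95}
and for $N=2m$ \cite{AMT}, \cite{ER}, and can fail for $N>2m$
\cite{Davies97}. The linear $L^{1}$ estimates rest on duality, which we
cannot use.

Our substitute for duality is Lemma~\ref{l:hardy}. The idea of bounding a
squared norm by pairing with the sum of all earlier increments has an
analogue in the analysis of greedy algorithms \cite{DT}, and the constant
$c_{p}$ is known from the theory of the numerical index of $L^{p}$
\cite{MMP}. We have not met Lemma~\ref{l:hardy} itself in the literature.
The continuity argument with time-weighted local norms in
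Section~\ref{s:local} is in the manner of \cite{DH}. The passage from a
bound on the integrated flux to conservation and confinement of mass, and
from there to lower bounds, follows \cite{AT20}. In Section~\ref{s:counter}
the coefficients are recovered from a prescribed singular solution, as in
De Giorgi's example \cite{DeGiorgi}.

Section~\ref{s:prelim} collects the tools. Proposition~\ref{p:local} is
proved in Section~\ref{s:local}, Theorem~\ref{t:main} in
Section~\ref{s:main}, and Theorems~\ref{t:large} and \ref{t:source} in
Section~\ref{s:large}. Sections~\ref{s:counter} and \ref{s:lq} contain the
proofs of Theorems~\ref{t:counter} and \ref{t:lq}.

\subsection{Examples}
\label{s:examples}
1) For $\B=\Delta$, \eqref{eq:ell} is the Calder\'on--Zygmund inequality.
Thus Theorems~\ref{t:main}--\ref{t:source} apply to \eqref{eq:model} for
$N\le4$ and all $p>2$. On the line, a compactly supported solution with
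nonzero mass has height of order $t^{-1/(3p-2)}$ and width of order
$t^{1/(3p-2)}$. Since $c_{4}^{2}=1/8$, for $p=4$ condition \eqref{eq:H}
reads $N<16m/5$, which allows $N\le6$ in \eqref{eq:model}.

2) For $N=1$ the same theorems apply to
\begin{equation*}
  u_{t}+(-1)^{m}\partial_{x}^{m}
  \big(\abs{\partial_{x}^{m}u}^{p-2}\partial_{x}^{m}u\big)=0
\end{equation*}
for all $m\ge1$ and $p>2$.

3) For $\B=\mathcal{E}$, \eqref{eq:ell} is Korn's inequality. So the
symmetric gradient $p$-Laplace system is covered in the plane for all
$p>2$, and in three dimensions for $p$ near $4$.

\section{Preliminary material}
\label{s:prelim}

\subsection{A one-sided Hardy inequality}
\label{s:hardy}

\begin{lemma}
  \label{l:hardy}
  Let $0<b<1/(p-1)$, so that $\kappa:=1-(b+1)/p'>0$. Let
  $f\in L^{p}(0,t)$ take values in a Euclidean space, and let
  $z(\tau)=-\int_{0}^{\tau}j(f(s))\di s$. Then
  \begin{align}
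    \label{eq:hardy}
    \int_{0}^{t}\tau^{b}\abs{z/\tau}^{p'}\di\tau
    &\le\kappa^{-p'}\int_{0}^{t}\tau^{b}\abs{f}^{p}\di\tau\,,
    \\
    \label{eq:hardy_signed}
    \int_{0}^{t}\tau^{b-1}z\cdot f\di\tau
    &\le\frac{c_{p}^{2}}{\kappa}\int_{0}^{t}\tau^{b}\abs{f}^{p}\di\tau\,.
  \end{align}
\end{lemma}

Estimate \eqref{eq:hardy} is Hardy's inequality. Together with H\"older's
inequality it gives \eqref{eq:hardy_signed} with the constant $1/\kappa$.
The point of the Lemma is the factor $c_{p}^{2}$.

\begin{proof}
  Define $y$ by $z=\tau j(y)$, so that $\abs{y}^{p}=\abs{z/\tau}^{p'}$.
  By H\"older's inequality
  $\tau\abs{y}^{p}\le\int_{0}^{\tau}\abs{f}^{p}\di s$. Hence
  $\tau^{b}\abs{y}^{p}$ is integrable, and the nonnegative function
  $\tau^{b+1}\abs{y}^{p}=\tau^{b+1-p'}\abs{z}^{p'}$ tends to $0$ as
  $\tau\to0$. Its derivative equals
  $-p'\tau^{b}(\kappa\abs{y}^{p}+y\cdot j(f))$. Therefore
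  \begin{equation}
    \label{eq:hardy_i}
    \int_{0}^{t}\tau^{b}\,y\cdot j(f)\di\tau
    \le-\kappa\int_{0}^{t}\tau^{b}\abs{y}^{p}\di\tau\,,
  \end{equation}
  and \eqref{eq:hardy} follows by H\"older's inequality.

  By the definition of $c_{p}$, any two vectors $X$, $Y$ satisfy
  \begin{equation*}
    j(Y)\cdot X-Y\cdot j(X)
    =(X\cdot Y)\big(\abs{Y}^{p-2}-\abs{X}^{p-2}\big)
    \le c_{p}\big(\abs{X}^{p}+\abs{Y}^{p}\big)\,.
  \end{equation*}
  Take $X=f$ and $Y=\ell y$, where $\ell^{p-1}=\kappa/c_{p}$. Since
  $c_{p}\ell^{p}=\kappa\ell$, we get
  \begin{equation*}
    \frac{\kappa}{c_{p}}\,\frac{z\cdot f}{\tau}
    \le c_{p}\abs{f}^{p}+\ell\big(y\cdot j(f)+\kappa\abs{y}^{p}\big)\,.
  \end{equation*}
  We multiply by $\tau^{b}$, integrate, and use \eqref{eq:hardy_i}.
\end{proof}

We shall need the inequality $bc_{p}^{2}/\kappa<2$, which is equivalent to
\begin{equation}
  \label{eq:bstar}
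  b<b_{*}:=\frac{2}{2(p-1)+p\,c_{p}^{2}}\,.
\end{equation}
Note that $b_{*}<1/(p-1)$. A direct computation shows that
\begin{equation}
  \label{eq:equiv}
  \alpha_{q}<b_{*}\iff q>q_{*}\,.
\end{equation}
We write $\alpha=\alpha_{1}=N/\lambda$. Thus \eqref{eq:H} means exactly
$\alpha<b_{*}$. We also have $\alpha(p-2)<1$.

\subsection{Interpolation inequalities}
\label{s:interp}

Let $\beta=m+N/2-N/p$. By the Gagliardo--Nirenberg inequalities
\cite{Nirenberg} and \eqref{eq:ell}, $\norm{v}_{2}+\norm{\B v}_{p}$ is an
equivalent norm on $V$, and for $v\in V$, $1\le q<2$,
\begin{equation}
  \label{eq:gn}
  \norm{v}_{q'}
  \le\gamma(q)\norm{\B v}_{p}^{\theta_{q}}\norm{v}_{2}^{1-\theta_{q}}\,,
  \qquad\text{provided}\quad
  \theta_{q}:=\frac{N}{\beta}\Big(\frac1q-\frac12\Big)<1\,.
\end{equation}
We write $\theta=\theta_{1}=N/(2\beta)$; this is less than $1$ when
$N<mp$. In that case Morrey's embedding and scaling also give, for
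$0<\sigma<\min(1,m-N/p)$, the bound for the H\"older seminorm
\begin{equation}
  \label{eq:morrey}
  [v]_{C^{\sigma}}
  \le\gamma(\sigma)\norm{\B v}_{p}^{\theta+\sigma/\beta}
  \norm{v}_{2}^{1-\theta-\sigma/\beta}\,.
\end{equation}
The exponents are linked by the increasing function
\begin{equation}
  \label{eq:A}
  A(\vartheta)=\frac{2\vartheta}{p+(p-2)\vartheta}\,,
  \qquad\text{for which}\quad
  A(\theta_{q})=\alpha_{q}\,,\quad A(1)=\frac{1}{p-1}\,.
\end{equation}
The relation $A(\theta)=\alpha$ can be rewritten as
\begin{equation}
  \label{eq:balance}
  \frac{\theta(\alpha+1)}{p}+\frac{(1-\theta)\alpha}{2}=\alpha\,.
\end{equation}

\begin{lemma}
  \label{l:interior}
  For $v\in W^{m,p}(B_{2})$ and $\eps>0$,
  \begin{equation}
    \label{eq:int_low}
    \norm{v}_{W^{m-1,p}(B_{1})}
    \le\eps\norm{\B v}_{p,B_{2}}+\gamma(\eps)\norm{v}_{2,B_{2}}\,.
  \end{equation}
  If $N<mp$, then also
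  \begin{equation}
    \label{eq:int_sup}
    \norm{v}_{\infty,B_{1}}
    \le\gamma\norm{\B v}_{p,B_{2}}^{\theta}\norm{v}_{2,B_{2}}^{1-\theta}
    +\gamma\norm{v}_{2,B_{2}}\,.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\Phi(r)=\norm{D^{m}v}_{p,B_{r}}$. For $1\le r\le2$ the
  Gagliardo--Nirenberg inequalities in a ball give
  \begin{equation}
    \label{eq:gn_ball}
    \norm{v}_{W^{m-1,p}(B_{r})}
    \le\gamma\Phi(r)^{1-1/\beta}\norm{v}_{2,B_{2}}^{1/\beta}
    +\gamma\norm{v}_{2,B_{2}}\,.
  \end{equation}
  Let $1\le r<s\le2$. We apply \eqref{eq:ell} to $\zeta v$, where $\zeta$
  is a standard cutoff function between $B_{r}$ and $B_{s}$. By
  \eqref{eq:gn_ball} and Young's inequality,
  \begin{align*}
    \Phi(r)
    &\le\Lambda\norm{\B v}_{p,B_{2}}
    +\gamma(s-r)^{-m}\norm{v}_{W^{m-1,p}(B_{s})}
    \\
    &\le\tfrac12\Phi(s)+\Lambda\norm{\B v}_{p,B_{2}}
    +\gamma(s-r)^{-m\beta}\norm{v}_{2,B_{2}}\,.
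  \end{align*}
  Iterating along the radii $2-\tau^{i}$, $i\ge0$, with
  $\tau^{m\beta}=3/4$, we find
  $\Phi(1)\le\gamma\norm{\B v}_{p,B_{2}}+\gamma\norm{v}_{2,B_{2}}$. Now
  \eqref{eq:int_low} follows from \eqref{eq:gn_ball}, and
  \eqref{eq:int_sup} from the analogous Gagliardo--Nirenberg inequality
  for $\norm{v}_{\infty,B_{1}}$.
\end{proof}

\subsection{Energy solutions}
\label{s:energy}

The functional equal to $\norm{\B v}_{p}^{p}/p$ on $V$, and to $+\infty$
elsewhere, is convex, lower semicontinuous and densely defined in $L^{2}$.
Energy solutions are the trajectories of its gradient flow. By
\cite[Chapter~III]{Brezis}, each $u_{0}\in L^{2}$ gives a unique energy
solution, the $L^{2}$ distance between two energy solutions is
nonincreasing in time, and so is $\norm{\B u(t)}_{p}$. Taking $\varphi=u$
in \eqref{eq:weak} we have
\begin{equation}
  \label{eq:energy}
  \frac{\mathrm{d}}{\mathrm{d}t}\norm{u}_{2}^{2}=-2\norm{\B u}_{p}^{p}\,.
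\end{equation}
Hence $\B u\in L^{p}(\RN\times(0,\infty))$, and by monotonicity
\begin{equation}
  \label{eq:grad}
  t\norm{\B u(t)}_{p}^{p}\le\norm{u(t/2)}_{2}^{2}\,.
\end{equation}
Integrating \eqref{eq:weak} in time we obtain, for all $t>0$ and
$\varphi\in V$,
\begin{equation}
  \label{eq:flux}
  \int(u(t)-u_{0})\cdot\varphi\di x=\int z(t)\cdot\B\varphi\di x\,,
  \qquad
  z(x,t):=-\int_{0}^{t}j(\B u(x,\tau))\di\tau\,.
\end{equation}
For a.e.\ $x$, Lemma~\ref{l:hardy} applies to $f=\B u(x,\cdot)$ and
$z(x,\cdot)$.

\begin{lemma}
  \label{l:decay}
  Let $u$ be an energy solution. Suppose that for finitely many
  $H_{i}\ge0$ and $\vartheta_{i}\in(0,1)$, with
  $A_{i}:=A(\vartheta_{i})<b_{*}$, we have
  \begin{equation*}
    \int u_{0}\cdot v\di x
    \le\sum_{i}H_{i}\norm{\B v}_{p}^{\vartheta_{i}}
    \norm{v}_{2}^{1-\vartheta_{i}}
    \qquad\text{for all $v\in V$.}
  \end{equation*}
  Then, with $\gamma$ depending only on $p$ and on the $\vartheta_{i}$,
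  \begin{equation*}
    \norm{u(t)}_{2}^{2}\le\gamma\sum_{i}H_{i}^{2-(p-2)A_{i}}\,t^{-A_{i}}\,,
    \qquad t>0\,.
  \end{equation*}
\end{lemma}

\begin{proof}
  Denote the last sum by $S(t)$, and let $E=\norm{u}_{2}^{2}$,
  $I=\norm{\B u}_{p}^{p}$. Fix $b$ with $\max_{i}A_{i}<b<b_{*}$. Young's
  inequality with three factors gives, for $\eps>0$,
  \begin{equation*}
    \int u_{0}\cdot u(\tau)\di x
    \le\sum_{i}\big(H_{i}\tau^{-\frac{\vartheta_{i}}{p}}\big)
    (\tau I)^{\frac{\vartheta_{i}}{p}}E^{\frac{1-\vartheta_{i}}{2}}
    \le\eps\tau I+\eps E+\gamma(\eps)S(\tau)\,.
  \end{equation*}
  Thus \eqref{eq:flux} at time $\tau$, with $\varphi=u(\tau)$, yields
  \begin{equation*}
    (1-\eps)E(\tau)
    \le\int z(\tau)\cdot\B u(\tau)\di x+\eps\tau I(\tau)
    +\gamma(\eps)S(\tau)\,.
  \end{equation*}
  From \eqref{eq:energy} and \eqref{eq:hardy_signed} we then get
  \begin{align*}
    t^{b}E(t)+2\int_{0}^{t}\tau^{b}I\di\tau
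    &=b\int_{0}^{t}\tau^{b-1}E\di\tau
    \\
    &\le\frac{b}{1-\eps}\Big(\frac{c_{p}^{2}}{\kappa}+\eps\Big)
    \int_{0}^{t}\tau^{b}I\di\tau+\gamma(\eps)t^{b}S(t)\,.
  \end{align*}
  By \eqref{eq:bstar}, the coefficient of the last integral is less than
  $2$ for small $\eps$.
\end{proof}

\begin{remark}
  \label{r:stokes}
  No cutoff functions were used in this Subsection. All of it therefore
  remains valid for \eqref{eq:stokes}, with $\varphi$ and $v$ divergence
  free.
\end{remark}

\section{Proof of Proposition~\ref{p:local}}
\label{s:local}

For each $x\in\RN$ define
\begin{equation*}
  v_{x}(y,\tau)=h(x)^{-1}u\big(x+\varrho(x)y,\,t\tau\big)\,.
\end{equation*}
Since $th^{p-2}=\varrho^{mp}$, this is an energy solution for the operator
$\B_{x}=a(x+\varrho(x)y)D_{y}^{m}$, which satisfies \eqref{eq:ell} with
the same $\Lambda$. Assumption \eqref{eq:local_hyp} becomes
\begin{equation}
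  \label{eq:small}
  \norm{v_{x}(0)}_{1,B_{1}}\le\delta\,.
\end{equation}
Let $f_{x}=\B_{x}v_{x}$ and $b=(\alpha+b_{*})/2$, so that
$\alpha<b<b_{*}$. For $0<s\le 1$ and $0<T\le1$ put
\begin{gather*}
  Y(x,s)=s^{\alpha}\norm{v_{x}(s)}_{2,B_{1/2}}^{2}
  +s^{\alpha-b}\int_{0}^{s}\tau^{b}\norm{f_{x}(\tau)}_{p,B_{1/2}}^{p}\di\tau\,,
  \\
  X(T)=\sup\{Y(x,s)\mid x\in\RN\,,\ 0<s\le T\}\,.
\end{gather*}
It suffices to prove that $X(1)\le1$.

In the original variables, both norms in $Y$ are integrals over
$B_{\varrho(x)/2}(x)$, of $\abs{u}^{2}$ and of $\abs{\B u}^{p}$
respectively, multiplied by the same factor $h(x)^{-2}\varrho(x)^{-N}$.
This factor is bounded because $\inf\varrho>0$. Since
$u\in C([0,t];L^{2})$ and $\B u\in L^{p}(\RN\times(0,t))$, the functions
$Y(x,\cdot)$ are equicontinuous, and are $O(s^{\alpha})$ uniformly in $x$.
Hence $X$ is finite and continuous, and $X(0+)=0$.

On $B_{2\varrho(x)}(x)$ we have $1/2\le\varrho/\varrho(x)\le3/2$. This
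ball is therefore covered by at most $\gamma$ balls
$B_{\varrho(x_{i})/2}(x_{i})$, with $\varrho(x_{i})$ comparable to
$\varrho(x)$. Fix $x$ and $T$, drop the subscript $x$, and write
$X=X(T)$. The covering shows that for $0<s\le T$
\begin{equation}
  \label{eq:cover}
  \norm{v(s)}_{2,B_{2}}^{2}\le\gamma Xs^{-\alpha}\,,
  \qquad
  \int_{0}^{s}\tau^{b}\norm{f}_{p,B_{2}}^{p}\di\tau
  \le\gamma Xs^{b-\alpha}\,.
\end{equation}

Choose $\zeta\in C_{0}^{\infty}(B_{1})$ with $0\le\zeta\le1$ and $\zeta=1$
on $B_{1/2}$. Let
\begin{equation*}
  E(\tau)=\int\zeta\abs{v}^{2}\di y\,,
  \qquad
  g=\B(\zeta v)-\zeta f\,,
  \qquad
  z=-\int_{0}^{\tau}j(f)\,.
\end{equation*}
Then $g$ is supported in $B_{1}$ and
$\norm{g}_{p}\le\gamma\norm{v}_{W^{m-1,p}(B_{1})}$. Using
$\varphi=\zeta v(\tau)$ in both \eqref{eq:weak} and \eqref{eq:flux} we
obtain
\begin{align*}
  E'&=-2\int\zeta\abs{f}^{p}\di y-2\int j(f)\cdot g\di y\,,
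  \\
  E&=\int\zeta\, v(0)\cdot v\di y+\int\zeta\, z\cdot f\di y
  +\int z\cdot g\di y\,.
\end{align*}
We insert these identities in $(\tau^{b}E)'=\tau^{b}E'+b\tau^{b-1}E$ and
integrate over $(0,s)$. The term containing $\zeta\,z\cdot f$ is estimated
by \eqref{eq:hardy_signed}. Setting $c=2-bc_{p}^{2}/\kappa>0$ and
recalling \eqref{eq:small}, we arrive at
\begin{equation}
  \label{eq:key}
  s^{b}E(s)+c\int_{0}^{s}\tau^{b}\int\zeta\abs{f}^{p}\di y\di\tau
  \le b\delta J_{1}+J_{2}\,,
\end{equation}
where
\begin{equation*}
  J_{1}=\int_{0}^{s}\tau^{b-1}\norm{v}_{\infty,B_{1}}\di\tau\,,
  \qquad
  J_{2}=\int_{0}^{s}\tau^{b}\int_{B_{1}}
  \Big(2\abs{f}^{p-1}+b\frac{\abs{z}}{\tau}\Big)\abs{g}\di y\di\tau\,.
\end{equation*}

Assume for the moment that $X\le1$. By \eqref{eq:int_sup} and
\eqref{eq:cover},
\begin{equation*}
  J_{1}\le\gamma\int_{0}^{s}\tau^{b-1-\frac{(1-\theta)\alpha}{2}}
  \norm{f}_{p,B_{2}}^{\theta}\di\tau+\gamma s^{b-\frac{\alpha}{2}}\,.
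\end{equation*}
Owing to \eqref{eq:balance}, the integrand equals
$(\tau^{b}\norm{f}_{p,B_{2}}^{p})^{\theta/p}(\tau^{b-\alpha-1})^{1-\theta/p}$.
Since $b>\alpha$ and $s\le1$, H\"older's inequality and \eqref{eq:cover}
give
\begin{equation}
  \label{eq:J1}
  J_{1}\le\gamma s^{b-\alpha}\,.
\end{equation}
Next, by \eqref{eq:int_low} and \eqref{eq:cover},
\begin{align*}
  \int_{0}^{s}\tau^{b}\norm{g}_{p}^{p}\di\tau
  &\le\gamma\eps^{p}Xs^{b-\alpha}
  +\gamma(\eps)X^{\frac p2}\int_{0}^{s}\tau^{b-\frac{\alpha p}{2}}\di\tau
  \\
  &\le\big(\gamma\eps^{p}X+\gamma(\eps)X^{\frac p2}\big)s^{b-\alpha}\,,
\end{align*}
because $\alpha p/2<\alpha+1$. H\"older's inequality and \eqref{eq:hardy}
now yield
\begin{equation}
  \label{eq:J2}
  \begin{split}
    J_{2}
    &\le\gamma
    \Big(\int_{0}^{s}\tau^{b}\norm{f}_{p,B_{1}}^{p}\di\tau\Big)^{\frac{1}{p'}}
    \Big(\int_{0}^{s}\tau^{b}\norm{g}_{p}^{p}\di\tau\Big)^{\frac1p}
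    \\
    &\le\big(\gamma\eps X+\gamma(\eps)X^{\frac32-\frac1p}\big)s^{b-\alpha}\,.
  \end{split}
\end{equation}

We substitute \eqref{eq:J1} and \eqref{eq:J2} in \eqref{eq:key}, multiply
by $s^{\alpha-b}$, and take the supremum over $x$ and $s\le T$. Fixing
$\eps$ so small that the term $\gamma\eps X$ can be absorbed, we find a
constant $\gamma_{1}$, independent of $\delta$, such that
\begin{equation*}
  X(T)\le1
  \quad\Longrightarrow\quad
  X(T)\le\gamma_{1}\delta+\gamma_{1}X(T)^{\frac32-\frac1p}\,.
\end{equation*}
As $p>2$, we may choose $X_{*}\in(0,1]$ with
$\gamma_{1}X_{*}^{1/2-1/p}\le1/4$. Let $\delta=X_{*}/(4\gamma_{1})$. Then
$X(T)=X_{*}$ is impossible. Since $X$ is continuous and $X(0+)=0$, we
conclude that $X(1)<X_{*}\le1$. \qed

\section{Proof of Theorem~\ref{t:main}}
\label{s:main}

Suppose first that $\mu=u_{0}\in L^{1}\cap L^{2}$, and let $u$ be the
energy solution. Fix $t>0$, and write $R=R(t)$ and
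$\Psi(r)=(r^{\lambda}/t)^{1/(p-2)}$. The right hand side of
\eqref{eq:local_hyp} is then $\delta\Psi(\varrho(x))$. Define
\begin{equation*}
  r(x)=\max\{r\ge0\mid\abs{\mu}(B_{r}(x))\ge\delta\Psi(r)\}\,.
\end{equation*}
The maximum exists by continuity, and
$r(x)\le r_{*}:=\delta^{-(p-2)/\lambda}R$. By Vitali's covering lemma,
among the balls $B_{r(x)}(x)$ with $r(x)>0$ there is an at most countable
disjoint family $B^{i}=B_{r_{i}}(x_{i})$ with this property: each
$B_{r(x)}(x)$ with $r(x)>0$ meets some $B^{i}$ for which $r(x)\le2r_{i}$,
and hence $\abs{x-x_{i}}\le3r_{i}$. It follows that
\begin{equation*}
  \varrho_{0}(x):=\sup_{i}\Big(3r_{i}-\frac{\abs{x-x_{i}}}{4}\Big)_{+}
  \ge r(x)\,,\qquad x\in\RN\,,
\end{equation*}
where $\varrho_{0}=0$ if the family is empty. The function $\varrho_{0}$
is Lipschitz with constant $1/4$, and $\varrho_{0}\le3r_{*}$. Let
$h_{0}=(\varrho_{0}^{mp}/t)^{1/(p-2)}$. Then
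\begin{equation}
  \label{eq:h0}
  h_{0}\le\gamma\norm{\mu}R^{-N}\,,
  \qquad
  h_{0}\le\gamma\sum_{i}r_{i}^{-N}\abs{\mu}(B^{i})\,
  \chi_{B_{12r_{i}}(x_{i})}\,,
\end{equation}
where the second bound uses $\Psi(r_{i})\le\delta^{-1}\abs{\mu}(B^{i})$.

For every $\eps>0$ the function $\varrho=\varrho_{0}+\eps$ is larger than
$r$, so it satisfies \eqref{eq:local_hyp}. We let $\eps\to0$ in
\eqref{eq:local}. By Lebesgue's differentiation theorem, $u(t)=0$ a.e.\ on
$\{\varrho_{0}=0\}$. Where $\varrho_{0}(x)>0$ we get
\begin{equation}
  \label{eq:avg}
  \varrho_{0}(x)^{-N}\int_{B_{\varrho_{0}(x)/2}(x)}\abs{u(y,t)}^{n}\di y
  \le\gamma h_{0}(x)^{n}\,,\qquad n=1,2\,.
\end{equation}
If $\abs{x-y}<\varrho_{0}(y)/4$, then
$15/16\le\varrho_{0}(x)/\varrho_{0}(y)\le17/16$. In particular
$y\in B_{\varrho_{0}(x)/2}(x)$, and also $\abs{x-y}<r_{*}$. Given a Borel
set $G$, let $G'=\{x\mid\dist(x,G)<r_{*}\}$. We integrate \eqref{eq:avg}
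over $G'\cap\{\varrho_{0}>0\}$ and use Fubini's theorem, to obtain
\begin{equation}
  \label{eq:fubini}
  \int_{G}\abs{u(y,t)}^{n}\di y\le\gamma\int_{G'}h_{0}^{n}\di x\,,
  \qquad n=1,2\,.
\end{equation}
If $B_{12r_{i}}(x_{i})$ meets $G'$, then $B^{i}$ lies within distance
$14r_{*}$ of $G$. As the $B^{i}$ are disjoint, \eqref{eq:h0} gives
\begin{equation*}
  \int_{G'}h_{0}\di x
  \le\gamma\abs{\mu}\big(\{x\mid\dist(x,G)\le14r_{*}\}\big)\,.
\end{equation*}
With \eqref{eq:fubini} for $n=1$, this proves \eqref{eq:main_l1}.

For $n=2$ and $G=\RN$ the same estimates give
$\norm{u(t)}_{2}^{2}\le\gamma\norm{\mu}^{2}R^{-N}$. Since
$t=R^{\lambda}\norm{\mu}^{2-p}$, \eqref{eq:grad} and \eqref{eq:ell} imply
\eqref{eq:main_grad}. Then \eqref{eq:gn} with $q=1$ implies
\eqref{eq:main_sup}. Moreover, by \eqref{eq:main_grad} and $N<mp$,
\begin{equation}
  \label{eq:z}
  \begin{split}
    \norm{z(t)}_{p'}
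    \le\int_{0}^{t}\norm{\B u}_{p}^{p-1}\di\tau
    &\le\gamma\norm{\mu}\int_{0}^{t}R(\tau)^{m-\frac Np}\,
    \frac{\mathrm{d}\tau}{\tau}
    \\
    &\le\gamma\norm{\mu}R(t)^{m-\frac Np}\,.
  \end{split}
\end{equation}
Hence, by \eqref{eq:flux}, for all $\varphi\in C_{0}^{\infty}$
\begin{equation}
  \label{eq:trace}
  \Big|\int u(t)\cdot\varphi\di x-\int\varphi\cdot\mathrm{d}\mu\Big|
  \le\gamma\norm{\mu}R(t)^{m-\frac Np}\norm{D^{m}\varphi}_{p}\,.
\end{equation}

Let now $\mu$ be any finite measure. Let $u_{k}$ be the energy solution
whose datum is a standard mollification of $\mu$ at scale $1/k$. The
$L^{1}$ norms of these data do not exceed $\norm{\mu}$. For each $t>0$ the
sequence $u_{k}(t)$ is bounded in $V$ and in $L^{\infty}$, and by
\eqref{eq:main_l1} its $L^{1}$ tails are uniformly small. So it is
precompact in $L^{2}$. We choose a subsequence which converges at all the
times $1/l$, $l\ge1$. By the $L^{2}$ contraction property it converges in
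$L^{2}$, uniformly on $[s,\infty)$ for each $s>0$, to a function $u$ such
that $u(s+\cdot)$ is an energy solution. The estimates
\eqref{eq:main_l1}--\eqref{eq:main_grad} and \eqref{eq:trace} pass to the
limit, and \eqref{eq:trace} shows that $u(t)\to\mu$ as $t\to0$.

Finally we apply \eqref{eq:trace} to $\varphi(x/L)$, where $\varphi$ is
constant near the origin. The right hand side is $O(L^{N/p-m})$, and
$L\to\infty$ yields \eqref{eq:main_mass}. \qed

\section{Proofs of Theorems~\ref{t:large} and \ref{t:source}}
\label{s:large}

Both proofs use the following fact. Let $\eta=\alpha(p-2)/2\in(0,1/2)$.

\begin{lemma}
  \label{l:absorb}
  Assume \eqref{eq:H}. Let $u_{0}\in L^{2}$ be supported in
  $\overline{B}_{L}$, with $\norm{u_{0}}_{1}\le k$ and
  $\int u_{0}\di x=M$. Then the energy solution satisfies
  \begin{equation*}
    \norm{u(t)}_{1}\le\gamma_{2}\abs{M}^{1-\eta}k^{\eta}+o(1)\,,
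    \qquad t\to\infty\,,
  \end{equation*}
  uniformly over all such $u_{0}$. Here
  $\gamma_{2}=\gamma_{2}(N,m,K,p,\Lambda)$.
\end{lemma}

\begin{proof}
  Fix $\sigma>0$ so small that \eqref{eq:morrey} holds and
  $\alpha':=A(\theta+\sigma/\beta)<b_{*}$. Note that $\alpha'>\alpha$. For
  $v\in V$,
  \begin{equation*}
    \int u_{0}\cdot v\di x
    \le\abs{M}\norm{v}_{\infty}+kL^{\sigma}[v]_{C^{\sigma}}\,.
  \end{equation*}
  By \eqref{eq:gn}, \eqref{eq:morrey} and Lemma~\ref{l:decay},
  \begin{equation*}
    \norm{u(t)}_{2}
    \le\gamma\abs{M}^{1-\eta}t^{-\alpha/2}+\gamma(k,L)\,t^{-\alpha'/2}\,.
  \end{equation*}
  By \eqref{eq:main_supp}, the square root of the measure of $\supp u(t)$
  is at most $\gamma L^{N/2}+\gamma k^{\eta}t^{\alpha/2}$. The claim
  follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
  Let $k_{0}=\limsup_{t\to\infty}\norm{u(t)}_{1}$, which is finite by
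  \eqref{eq:main_supp}. Given $k>k_{0}$, choose $s>0$ with
  $\norm{u(s)}_{1}\le k$. The function $u(s)\in L^{2}$ has compact support
  and mass $M$. Lemma~\ref{l:absorb}, applied to $u(s+\cdot)$, gives
  $k_{0}\le\gamma_{2}\abs{M}^{1-\eta}k^{\eta}$. Letting $k\to k_{0}$ we
  get \eqref{eq:large_l1}.

  If $M\neq0$ we may thus fix $s$ with $\norm{u(s)}_{1}\le\gamma\abs{M}$.
  Theorem~\ref{t:main} with datum $u(s)$ gives the two upper bounds in
  \eqref{eq:large} for large $t$. Each lower bound follows from the other
  upper bound, because
  $\abs{M}\le\gamma\rho(t)^{N}\norm{u(t)}_{\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:source}]
  We use Horn's fixed point theorem \cite[Theorem~6]{Horn}. Let
  $C_{0}\subset C_{1}\subset C_{2}$ be nonempty convex subsets of a Banach
  space, with $C_{0}$, $C_{2}$ compact and $C_{1}$ relatively open in
  $C_{2}$. Let $P$ be a continuous map from $C_{2}$ into that space.
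  Suppose that for some $n\ge1$ one has $P^{i}(C_{1})\subset C_{2}$ for
  $1\le i<n$, and $P^{i}(C_{1})\subset C_{0}$ for $n\le i<2n$. Then $P$
  has a fixed point in $C_{0}$.

  Since $a$ is constant, $\ell^{N}u(\ell x,\ell^{\lambda}t)$ is an energy
  solution whenever $u$ is one and $\ell>0$. If $u$ has datum
  $w\in L^{2}$, let
  \begin{equation*}
    S_{s}w(x)=e^{Ns}u\big(e^{s}x,\,e^{\lambda s}-1\big)\,,\qquad s\ge0\,.
  \end{equation*}
  The maps $S_{s}$ form a semigroup on $L^{2}$, and $S_{s}w$ is continuous
  in $(s,w)$. Moreover $S_{s}w$ is the value at time $1-e^{-\lambda s}$ of
  the energy solution with datum $e^{Ns}w(e^{s}x)$.

  Fix $k\ge\abs{M}$ so large that
  $\gamma_{2}\abs{M}^{1-\eta}(2k)^{\eta}\le k/2$. By Theorem~\ref{t:main}
  there is a constant $\Gamma$, independent of $s$ and $L$, with the
  following property. If $\supp w\subset\overline{B}_{L}$,
  $\int w\di x=M$ and $\norm{w}_{1}\le2k$, then $S_{s}w$ has mass $M$ and
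  \begin{equation}
    \label{eq:resc}
    \supp S_{s}w\subset\overline{B}_{e^{-s}L+\Gamma}\,,
    \qquad
    \norm{D^{m}S_{s}w}_{p}\le\Gamma(1-e^{-\lambda s})^{-\frac{1+\alpha}{p}}\,.
  \end{equation}
  Fix $s>0$, and choose $L$ with $e^{-s}L+\Gamma\le L$. Define
  \begin{gather*}
    C_{2}=\Big\{w\in V\Bigm|\supp w\subset\overline{B}_{L}\,,\
    \int w\di x=M\,,\ \norm{D^{m}w}_{p}\le H\Big\}\,,
    \\
    C_{1}=\{w\in C_{2}\mid\norm{w}_{1}<2k\}\,,
    \qquad
    C_{0}=\{w\in C_{2}\mid\norm{w}_{1}\le k\}\,.
  \end{gather*}
  Here $H$ exceeds the last bound in \eqref{eq:resc}, and is so large that
  $C_{0}\ne\emptyset$. These sets are convex, and $C_{0}$, $C_{2}$ are
  compact in $L^{2}$. The set $C_{1}$ is open in $C_{2}$, since the
  $L^{1}$ norm is continuous there. Let $P=S_{s}$. By \eqref{eq:resc},
  $P^{i}(C_{1})\subset C_{2}$ for all $i\ge1$. By Lemma~\ref{l:absorb} and
  the choice of $k$, $P^{i}(C_{1})\subset C_{0}$ for all large $i$. Hence
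  $S_{s}$ has a fixed point $w_{s}\in C_{0}$.

  We apply \eqref{eq:resc} to $w_{s}=S_{is}w_{s}$ and let $i\to\infty$.
  This gives $\supp w_{s}\subset\overline{B}_{\Gamma}$ and
  $\norm{D^{m}w_{s}}_{p}\le\Gamma$, uniformly in $s$. So a subsequence of
  $w_{2^{-l}}$ converges in $L^{2}$ as $l\to\infty$, to a compactly
  supported $F\in V$ with mass $M$. Then $S_{s}F=F$ for all dyadic $s>0$,
  and by continuity for all $s>0$. This means that
  $t^{-N/\lambda}F(xt^{-1/\lambda})$ solves \eqref{eq:pde} for $t\ge1$. By
  scale invariance it does so for all $t>0$, and it tends to
  $M\delta_{0}$ as $t\to0$.
\end{proof}

\section{Proof of Theorem~\ref{t:counter}}
\label{s:counter}

Fix $\eps\in(0,1)$ with $(m+\eps)p<N$, and let $\nu=mp/(p-2)$. Then
$\nu>m$, $(\nu-m)(p-1)=\nu+m$ and $(\nu-m)p=2\nu$. In $B_{1}$ set
\begin{equation*}
  d(x)=1-\abs{x}^{2}\,,
  \qquad
  w(x)=\abs{x}^{-m-\eps}d(x)^{\nu-m}\,,
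\end{equation*}
so that $w\in L^{p}(B_{1})$. We denote by $\mathcal{D}$ the formal adjoint
of $D^{m}$; thus $\mathcal{D}D^{m}=(-\Delta)^{m}$. We shall construct a
field $Z$ with values in $\R^{KN^{m}}$, supported in $\overline{B}_{1}$,
such that $F=\mathcal{D}Z$ is unbounded, belongs to $W^{m,p}(\RN)$, and
satisfies a.e.\ in $B_{1}$
\begin{equation}
  \label{eq:pair}
  \abs{D^{m}F}\le\gamma w\,,\qquad
  \abs{Z}\le\gamma w^{p-1}\,,\qquad
  Z\cdot D^{m}F\ge\gamma_{0}w^{p}\,.
\end{equation}

Let us check that this suffices. In $B_{1}$ let
\begin{equation*}
  \xi=D^{m}F\,,\qquad
  \bar\xi=(Z\cdot\xi)^{\frac{2-p}{p}}Z\,,\qquad
  \mathcal{A}=\mathrm{Id}-\frac{\xi\otimes\xi}{\abs{\xi}^{2}}
  +\frac{\bar\xi\otimes\bar\xi}{\bar\xi\cdot\xi}\,,
\end{equation*}
and let $\mathcal{A}=\mathrm{Id}$ elsewhere. By \eqref{eq:pair}, the
quantities $\abs{\xi}^{2}$, $\abs{\bar\xi}^{2}$ and
$\bar\xi\cdot\xi=(Z\cdot\xi)^{2/p}$ are all comparable to $w^{2}$. So
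$\mathcal{A}$ is symmetric and bounded. It is also uniformly positive
definite. Indeed, if $X=X^{\perp}+s\xi$ with $X^{\perp}\cdot\xi=0$, then
\begin{equation*}
  \mathcal{A}X\cdot X
  =\abs{X^{\perp}}^{2}+\frac{(\bar\xi\cdot X)^{2}}{\bar\xi\cdot\xi}\,,
  \qquad
  \abs{s}\,\bar\xi\cdot\xi
  \le\abs{\bar\xi\cdot X}+\abs{\bar\xi}\abs{X^{\perp}}\,,
\end{equation*}
whence $\abs{X}^{2}\le\gamma\mathcal{A}X\cdot X$. Let
$a=\mathcal{A}^{1/2}$. Since $\mathcal{A}\xi=\bar\xi$, we have
$a\,j(a\xi)=(\bar\xi\cdot\xi)^{(p-2)/2}\bar\xi=Z$. This says that
$\B^{*}j(\B F)=F$. Therefore
\begin{equation*}
  u(x,t)=(1+(p-2)t)^{-\frac{1}{p-2}}F(x)
\end{equation*}
is an energy solution with the required properties.

The field $Z$ consists of two groups of components. The first one
produces the singularity. The second one makes $Z\cdot D^{m}F$ positive in
the rest of the ball.

\emph{The singular components.} Let $U=x_{1}\abs{x}^{-1-\eps}$ and
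$Q=\partial_{2}^{m-1}U$. The function $Q$ is odd in $x_{1}$. It is not
identically zero, since $U$ is not a polynomial in $x_{2}$. Hence $Q$ is
not radial. With summation over repeated indices, define
\begin{equation*}
  \Omega_{ik}=\abs{x}^{-(m+\eps)(p-2)}(x_{k}\partial_{i}Q-x_{i}\partial_{k}Q)\,,
  \qquad
  W_{i}=\partial_{k}\Omega_{ik}\,.
\end{equation*}
The field $W$ is homogeneous of degree $-(m+\eps)(p-1)>-N$. Thus
$\Omega\in W^{1,1}_{\mathrm{loc}}(\RN)$, and by antisymmetry $\Div W=0$ in
the sense of distributions. Away from the origin we have
\begin{equation*}
  \phi:=W\cdot\nabla Q=\partial_{k}(\Omega_{ik}\partial_{i}Q)\,,
\end{equation*}
and $\phi$ is homogeneous of degree $-(m+\eps)p>-N$. By the divergence
theorem, in which the origin gives no contribution,
\begin{equation*}
  \int_{B_{1}}\phi\di x
  =\int_{\partial B_{1}}\big(\abs{\nabla Q}^{2}-(x\cdot\nabla Q)^{2}\big)\di S>0\,.
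\end{equation*}
So $\phi$ has positive mean on the unit sphere. This mean equals the Haar
average of $\phi(Ox)$ over the orthogonal matrices $O$, for each unit
vector $x$. Approximating the average uniformly by finite sums, we find
orthogonal matrices $O_{1},\dots,O_{n}$, not necessarily distinct, with
\begin{equation}
  \label{eq:rot}
  \sum_{l=1}^{n}\phi(O_{l}x)\ge\gamma_{0}\abs{x}^{-(m+\eps)p}\,,
  \qquad x\ne0\,.
\end{equation}

The tensor $Y=W\otimes e_{2}\otimes\dots\otimes e_{2}$, of order $m$,
satisfies $\mathcal{D}Y=0$ and $Y\cdot D^{m}U=\phi$. Since
$\Delta(x_{1}\abs{x}^{s})=s(s+N)x_{1}\abs{x}^{s-2}$, a suitable multiple
$\Phi$ of $x_{1}\abs{x}^{2m-1-\eps}$ solves $(-\Delta)^{m}\Phi=U$. Take
$\zeta\in C_{0}^{\infty}(B_{1/2})$ equal to $1$ near the origin. The field
$\zeta(Y+D^{m}\Phi)$ is smooth away from the origin, and near the origin
its image under $\mathcal{D}$ is $U$. Let $Z'$ consist of the $n$
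pullbacks of this tensor field by the maps $O_{l}$, and let
$F'=\mathcal{D}Z'$. Near the origin the components of $F'$ are
$U(O_{l}x)$. Hence $F'$ is unbounded and belongs to $W^{m,p}(\RN)$. The
pair $Z'$, $F'$ is supported in $B_{1/2}$ and satisfies the first two
bounds in \eqref{eq:pair}. Moreover, by \eqref{eq:rot} and
$\abs{D^{m}\Phi\cdot D^{m}U}\le\gamma\abs{x}^{-2\eps}$,
\begin{equation}
  \label{eq:core}
  Z'\cdot D^{m}F'\ge\gamma_{0}\abs{x}^{-(m+\eps)p}-\gamma
  \qquad\text{in $B_{1/2}$.}
\end{equation}

\emph{The oscillating components.} For $\omega\ge1$ consider the complex
valued functions
\begin{equation*}
  \psi_{\pm}=d^{\,\nu+2m}\,e^{\mathrm{i}\omega(\log d\pm x_{1})}
  \quad\text{in $B_{1}$,}
  \qquad
  \psi_{\pm}=0\quad\text{elsewhere,}
\end{equation*}
which we regard as four real components. Let
$q_{\pm}=\nabla d\pm d\,e_{1}$. Induction on $l$ gives
\begin{equation*}
  D^{l}\psi_{\pm}=d^{\,\nu+2m-l}\,e^{\mathrm{i}\omega(\log d\pm x_{1})}
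  \big[(\mathrm{i}\omega q_{\pm})^{\otimes l}+P_{l}^{\pm}(x,\omega)\big]\,,
\end{equation*}
where $P_{l}^{\pm}$ is a polynomial in $(x,\omega)$ of degree less than
$l$ in $\omega$. As $\nu>m$, we have $\psi_{\pm}\in C^{3m}(\RN)$. Let
$Z''=(D^{m}\psi_{+},D^{m}\psi_{-})$, so that $F''=\mathcal{D}Z''$ has
components $(-\Delta)^{m}\psi_{\pm}$. Then
\begin{gather*}
  \abs{D^{m}F''}\le\gamma(\omega)d^{\,\nu-m}\,,
  \qquad
  \abs{Z''}\le\gamma(\omega)d^{\,\nu+m}\,,
  \\
  Z''\cdot D^{m}F''=d^{\,2\nu}
  \big[\omega^{4m}(\abs{q_{+}}^{4m}+\abs{q_{-}}^{4m})+O(\omega^{4m-1})\big]\,,
\end{gather*}
uniformly in $B_{1}$. Since
$\abs{q_{+}}^{2}+\abs{q_{-}}^{2}=2(1+\abs{x}^{2})^{2}\ge2$, the expression
in square brackets tends to $+\infty$ uniformly as $\omega\to\infty$. We
fix $\omega$ so large that $Z''\cdot D^{m}F''\ge d^{\,2\nu}$ in $B_{1}$,
and that in $B_{1/2}$ this product exceeds the constant $\gamma$ in
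\eqref{eq:core}. Then $Z=(Z',Z'')$ satisfies \eqref{eq:pair}, with
$K=n+4$.

The last assertion of the Theorem follows from Remark~\ref{r:H} and
Theorem~\ref{t:main} if $N\le2m$. If $N>2m$, it follows from the example
just constructed, with any $p\in(2,N/m)$. \qed

\section{Proof of Theorem~\ref{t:lq}}
\label{s:lq}

By \eqref{eq:equiv} and \eqref{eq:A} we have
$A(\theta_{q})=\alpha_{q}<b_{*}<A(1)$, and so $\theta_{q}<1$. For every
admissible test function $v$, \eqref{eq:gn} gives
\begin{equation*}
  \int u_{0}\cdot v\di x=\int g\cdot v\di x
  \le\gamma(q)\norm{g}_{q}\norm{\B v}_{p}^{\theta_{q}}
  \norm{v}_{2}^{1-\theta_{q}}\,.
\end{equation*}
Thus \eqref{eq:lq} follows from Lemma~\ref{l:decay} and
Remark~\ref{r:stokes}.

Consider now \eqref{eq:stokes} with $N=2$. Here $\lambda=3p-4$, and $q=1$
is admissible by Remark~\ref{r:H}. Let
$R=R(t)=(t\norm{g}_{1}^{p-2})^{1/\lambda}$. Estimate \eqref{eq:lq} reads
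$\norm{u(t)}_{2}\le\gamma\norm{g}_{1}R^{-1}$, which is the asserted upper
bound. Using \eqref{eq:grad} and arguing as in \eqref{eq:z}, we infer
$\norm{z(t)}_{p'}\le\gamma\norm{g}_{1}R^{1-2/p}$.

Let $M=\int g\di x\neq0$. Choose a divergence free
$\varphi\in C_{0}^{\infty}(B_{2};\R^{2})$ equal to $M/\abs{M}$ in $B_{1}$;
it is obtained by cutting off a linear stream function. We use
$\varphi(x/L)$ in \eqref{eq:flux}. For all $L$ larger than a number
depending only on $g$, we get
\begin{equation*}
  \frac{\abs{M}}{2}
  \le\int g(x)\cdot\varphi(x/L)\di x
  \le\gamma L\norm{u(t)}_{2}
  +\gamma\norm{g}_{1}\Big(\frac{R}{L}\Big)^{1-\frac2p}\,.
\end{equation*}
We take $L=\Gamma R(t)$, with $\Gamma$ so large that the last term is at
most $\abs{M}/4$. Then
$\norm{u(t)}_{2}\ge\gamma_{0}\abs{M}/(\Gamma R(t))$ for all large $t$,
which is the asserted lower bound. \qed

\end{document}
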